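# Global Cosmology in Weyl Transverse Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which globally hyperbolic solutions of general relativity are global solutions of the Weyl-transverse (WTDiff) gravity with a cosmic time. We assume no symmetry or energy condition, and the dimension $n\ge3$ is arbitrary. For every background volume element of product form, we give a necessary and sufficient condition for the time coordinate to have spacelike Cauchy surfaces as its levels. In particular, a space-time with Cauchy surface $\mathbb R^{n-1}$ has such coordinates, covering $\mathbb R^n$ with $\det g=-1$, exactly when the causal complement of every compact set has infinite volume. We also prove that the coordinate lines can be chosen timelike for all future time exactly when the future of every event has infinite volume. Spatial curvature is never an obstruction, whereas a black hole can be.

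## 1 Introduction

The Weyl-transverse (WTDiff) gravity describes a metric on a manifold with a fixed volume element. Its gauge symmetries are the local Weyl transformations and the diffeomorphisms preserving that volume element (TDiff). Locally it has the same solutions as general relativity, with the cosmological constant as an integration constant [2].

Oda [1] studied its cosmology in the gauge $\det g=-1$. He showed that the flat Friedmann-Lemaitre-Robertson-Walker (FLRW) metric is a solution when the lapse is $N=a^{-(n-1)}$, and concluded that the theory selects flat spatial geometry. That conclusion depends on the ansatz. Maroto [3] writes the curved models in local coordinates where the determinant depends on time alone. For general initial data, Herrera and Bonder [4] impose the unimodular condition by a choice of lapse.

These arguments do not say which entire space-times fit on a given background. Moser [5] and Greene and Shiohama [6] decide when two volume elements are globally diffeomorphic, but their maps ignore the light cones, so the resulting coordinate $t$ need not be a time. Bernal and Sánchez [7] provide a Cauchy time, but with no control of the volume element. For closed spatial sections one can combine the two by labelling the slices with space-time volume, as in canonical unimodular gravity [8]. For open sections the volume between slices may diverge, at some spatial ends and not at others, and we know of no earlier criterion. Nor do we know of one, even for closed sections, for the coordinate lines to be world lines of observers.

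Here we obtain both criteria. Theorem 1 extends the relation $N=a^{-(n-1)}$ to a global relation $N\sqrt h=\mu$ for inhomogeneous universes, and says exactly on which backgrounds it can hold. Theorem 2 shows that the only obstruction to eternal comoving observers is a volume singularity in the sense of García-Heveling [9].

Section 2 reduces the problem to geometry. Sections 3 and 4 prove the two theorems, Section 5 applies them to cosmology, and Section 6 discusses what remains open.

## 2 The Weyl-transverse (WTDiff) gravity on a fixed background

By a *background* we mean
$$
\mathcal T\times\Sigma,\qquad \omega=dt\,\mu,\qquad \mathcal T=(t_-,t_+),\tag{1}
$$
where $\Sigma$ is a connected manifold of dimension $m=n-1$ and $\mu$ is a positive density on $\Sigma$. Either $t_\pm$ may be infinite. All manifolds, metrics and densities are smooth. The choice in [1] is $\omega=d^nx$.

The action for gravity and a real scalar field depends only on the Weyl-invariant metric $\hat g=(\omega/\sqrt{|g|})^{2/n}g$ and a Weyl-invariant scalar $\hat\phi$:
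$$
\int\omega\left[\tfrac12\hat R-\tfrac12\hat g^{\alpha\beta}\partial_\alpha\hat\phi\,\partial_\beta\hat\phi-V(\hat\phi)\right].\tag{2}
$$
Variation gives the scalar field equation and the traceless part of $\hat G_{\alpha\beta}=\hat T_{\alpha\beta}$. The scalar equation makes $\hat T$ conserved, so the Bianchi identity gives
$$
\hat G_{\alpha\beta}+\Lambda\hat g_{\alpha\beta}=\hat T_{\alpha\beta},\qquad \Lambda=\text{const}.\tag{3}
$$
Thus a WTDiff solution is, up to a Weyl transformation, a solution of (3) whose volume element is $\omega$. An isometry between two such solutions automatically belongs to TDiff. Gauge classes of WTDiff solutions therefore correspond one-to-one to those isometry classes of solutions of (3) that can be placed on the background. From now on we omit the hats.

A *realization* of a space-time $(M,g)$ is a diffeomorphism $\mathcal T\times\Sigma\to M$ that pulls back its volume element to $dt\,\mu$. We distinguish two causal properties.

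- The realization is *sliced* if $t$ is a Cauchy temporal function. This means that $t$ increases to the future, has timelike gradient, and has Cauchy surfaces as levels. In ADM form,
$$
ds^2=-N^2dt^2+h_{ij}(dx^i+N^idt)(dx^j+N^jdt),\qquad N\sqrt h=\mu .\tag{4}
$$
- The realization is *threaded* if $\partial_t$ is future-directed timelike.

Below, $M$ is globally hyperbolic and $J(K)=J^+(K)\cup J^-(K)$. A smooth function is *causal* if its derivative along future causal vectors is nonnegative, and *temporal* if that derivative is positive. We use three known facts.

**(F1)** Smooth spacelike Cauchy surfaces exist. Each such surface $S$ is the level $\tau=0$ of a Cauchy temporal function $\tau$ onto $\mathbb R$, and $M=\mathbb R\times S$ with $\partial_\tau$ timelike [7]. We write $\pi:M\to S$ for the projection and $d\tau\,\rho_\tau$ for the volume element.

**(F2)** For compact $K,K'$, the sets $J^\pm(K)$ are closed and $J^+(K)\cap J^-(K')$ is compact. The part of $J(K)$ between two levels of a Cauchy temporal function is compact [10].

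**(F3)** For each $p\in M$, the map $\exp_p$ takes an open set of future timelike vectors, stable under multiplication by numbers in $(0,1]$, diffeomorphically onto a subset $\mathcal U_p\subset I^+(p)$ of full measure. This subset is the complement of the cut locus [10, 11].

The sum of $\tau$ and a causal function tends to $\pm\infty$ along every inextendible causal curve, so it is again Cauchy temporal.

## 3 Cosmic time

Let $K\subset S$ be compact and let $C$ be a component of $S\setminus K$. Its Cauchy development is
$$
D(C)=\{p\in M:\ J(p)\cap S\subset C\}.
$$
The set $J(p)\cap S$ is connected and contains $\pi(p)$. For $\tau(p)\ge0$, for instance, it is the projection of $J^-(p)\cap\{\tau\ge0\}$. Hence $D(C)=\pi^{-1}(C)\setminus J(K)$. These sets are open and causally convex, and they are the components of $M\setminus J(K)$.

**Theorem 1.** *A globally hyperbolic space-time has a sliced realization on the background (1) if and only if $\Sigma$ can be identified, by a diffeomorphism, with a spacelike Cauchy surface $S$ so that the following holds.*

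*(a) If $\mu(\Sigma)<\infty$, there is $t_0\in\mathcal T$ with $\operatorname{vol}I^\pm(S)=\mu(\Sigma)\,|t_\pm-t_0|$.*

*(b) If $\mu(\Sigma)=\infty$, then for every compact $K\subset S$ and every component $C$ of $S\setminus K$,*
$$
\mu(C)=\infty\quad\Longrightarrow\quad\operatorname{vol}D(C)=\infty .\tag{5}
$$

In case (b) there is no restriction on the interval $\mathcal T$. The proof needs a way to prescribe a time function on a large set, and a way to straighten the volume elements of its slices.

### Extending a time function

The first lemma cuts off temporal functions in the manner of [7, 12]. For related extension results concerning hypersurfaces, see [13].

**Lemma 1.** *Let $F$ be an open set with $I^+(F)\subset F$. Let $A\subset F$ be closed in $M$, with $A\cap J^-(K)$ compact for every compact $K$. For any continuous function $c$ on $A$, there is a causal function $\theta\ge0$ on $M$ that vanishes outside $F$ and satisfies $\theta\ge c$ on $A$.*

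*Proof.* Suppose first that $A$ is compact. Since $F$ is causally convex, each of its components is globally hyperbolic and has a Cauchy temporal function $\sigma$ onto $\mathbb R$. Put $\theta=\chi(\sigma)$ on $F$ and $\theta=0$ elsewhere. Here $\chi$ is smooth and nondecreasing, vanishes on some half-line $(-\infty,s_0]$, and is sufficiently large on $\sigma(A)$.

To check smoothness, take $q\in\partial F$. A future timelike curve from $q$ enters $F$ at once and is past-inextendible in $F$. It therefore contains a point $q'$ with $\sigma(q')<s_0$. Then $\theta$ vanishes on the neighbourhood $I^-(q')$ of $q$.

In general, exhaust $M$ by compact sets $G_i\subset\operatorname{int}G_{i+1}$, with $G_{-1}=G_0=\emptyset$. The compact sets
$$
A_i=(A\cap J^-(G_{i+1}))\setminus I^-(G_i),\qquad i\ge0,
$$
cover $A$. Apply the first case to $A_i\subset F\setminus J^-(G_{i-1})$ and add the resulting functions. The sum is locally finite because its $i$th term vanishes on $G_{i-1}$. ∎

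**Lemma 2.** *Let $Z\subset M$ be closed and causally convex, with $Z\cap J(K)$ compact for every compact $K$. Any temporal function $v$ defined near $Z$ agrees on $Z$ with a Cauchy temporal function $f:M\to\mathbb R$.*

*Proof.* By (F2), the sets $J^\pm(Z)$ are closed. Choose open sets with $Z\subset U'\subset\overline{U'}\subset U$ and $v$ temporal on $U$.

Lemma 1 and its time reverse give functions $R_0\ge\tau$ and $L_0\le\tau-1$, each the sum of $\tau$ and a causal function, such that
$$
R_0\ge|v|+1,\qquad L_0\le-|v|-1\qquad\text{on }Z.
$$
The open sets
$$
O^+=\{R_0>0\}\setminus J^-(Z),\qquad O^-=\{L_0<0\}\setminus J^+(Z)
$$
cover $M\setminus Z$. Indeed, a point with $R_0\le0$ lies in $O^-$, and a point with $L_0\ge0$ lies in $O^+$. For the remaining points we use $J^+(Z)\cap J^-(Z)=Z$.

Write $M\setminus U'=A^+\cup A^-$ with closed sets $A^\pm\subset O^\pm$. Since $A^+\subset\{R_0\ge0\}$ and $A^-\subset\{L_0\le0\}$, (F2) lets us apply Lemma 1 and its time reverse again. We obtain $\theta^\pm\ge0$ vanishing on $J^\mp(Z)$, with $\pm\theta^\pm$ causal and $\theta^\pm\ge R_0-L_0+1$ on $A^\pm$. The functions $L=L_0+\theta^+$ and $R=R_0-\theta^-$ are Cauchy temporal, and
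$$
L+1\le v\le R-1\ \text{ on }Z,\qquad L\ge R+1\ \text{ outside }U'.\tag{6}
$$

Let $\varrho$ be a smooth convex function with $\varrho(s)=|s|$ for $|s|\ge1$. Define a smoothed maximum and minimum by $m_\pm(x,y)=\frac12[x+y\pm\varrho(x-y)]$, and set
$$
f=m_+\bigl(L,\,m_-(v,R)\bigr)\quad\text{on }U.
$$
By (6), $f=v$ on $Z$ and $f=L$ on $U\setminus U'$. We may therefore extend $f$ by $L$ outside $U$. Its differential is a convex combination of $dL$, $dv$ and $dR$, so $f$ is temporal. Finally, $L\le f\le\max(L,R)+1$, so $f$ is Cauchy. ∎

### Straightening the volume elements

Exhaust $S$ by smooth compact domains $K_l\subset\operatorname{int}K_{l+1}$, with $K_0=\emptyset$. If $S$ is compact, take $K_l=S$ for $l\ge1$. Each $S\setminus K_l$ has finitely many components, which we call *tails*.

The next lemma is the parametric Greene-Shiohama theorem. Pelayo and Tang [14] proved it for compact parameter spaces. We need an open interval, so we include a proof.

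**Lemma 3.** *Let $\alpha_t,\beta_t$, $t\in\mathcal T$, be smooth families of positive densities on $S$ with $\alpha_t(S)=\beta_t(S)$. Suppose that for each tail $C$, the masses $\alpha_t(C)$ and $\beta_t(C)$ are either both infinite for all $t$, or both finite and smooth in $t$. Then there is a smooth family of diffeomorphisms $\Phi_t$ of $S$ with $\Phi_t^*\alpha_t=\beta_t$.*

*Proof.* Say that a family has *proper support* in an open set if, over each compact $t$-interval, its supports lie in one compact subset of that set.

Suppose that $\alpha_t'$ is positive and that $\alpha_t'-\alpha_t$ has proper support and zero integral in a connected open set. Then it is the divergence of a properly supported family of vector densities: solve this linear problem locally in $t$ and use a partition of unity. Moser's flow [5] now gives properly supported diffeomorphisms pulling $\alpha_t$ back to $\alpha'_t$.

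Call the pair *matched on $K_l$* if $\alpha=\beta$ near $\mathcal T\times K_l$ and their masses agree on each component of $S\setminus K_l$. This holds for $l=0$. We claim that a pair matched on $K_l$ can be matched on any larger $K_{l'}$ by applying to $\alpha$ diffeomorphisms properly supported in $S\setminus K_l$.

Let $\chi$ be a compactly supported cutoff equal to 1 near $K_{l'}$, and put $\gamma=\chi\beta+(1-\chi)\alpha$. Fix a component $C$ of $S\setminus K_l$, and let $C_i$ be the components of $S\setminus K_{l'}$ inside it. We seek $\alpha'=\gamma+\sum_i\delta_i>0$ on $C$, with $\delta_i$ properly supported in $C_i$ and with prescribed integral $c_i(t)$.

On a tail of finite mass take $c_i=\beta_t(C_i)-\gamma_t(C_i)$. On the tails of infinite mass choose smooth $c_i$ so that $\int_C(\alpha'-\alpha)=0$. If there is no such tail, this equality follows from $\alpha_t(C)=\beta_t(C)<\infty$.

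In all cases $c_i>-\gamma_t(C_i)$. Near any fixed $t$ we can therefore construct $\delta_i$ by subtracting a compactly supported fraction of $\gamma_t$ and adding a nonnegative bump. The requirements on $\delta_i$ are convex, so these local choices patch together in $t$. Moser's flow in each $C$ proves the claim. The hypotheses of the lemma are preserved.

Now exhaust $\mathcal T$ by increasing compact intervals $\mathcal T_k$, and start with $l_0=0$, $l_1=1$. At step $k$, pass from $K_{l_k}$ to $K_{l_{k+1}}$ by diffeomorphisms $\varphi^k_t$. These act on $\alpha$ for even $k$ and on $\beta$ for odd $k$. Then choose $l_{k+2}>l_{k+1}$ so that $\varphi_t^k$ is supported in $K_{l_{k+2}}\setminus K_{l_k}$ for $t\in\mathcal T_k$.

Locally in $t$, all but finitely many maps of a given parity have disjoint, locally finite supports. Hence
$$
A_t=\varphi_t^0\circ\varphi_t^2\circ\cdots,\qquad B_t=\varphi_t^1\circ\varphi_t^3\circ\cdots
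$$
are smooth families of diffeomorphisms. They satisfy $A_t^*\alpha_t=B_t^*\beta_t$ on every $K_l$. Take $\Phi_t=A_t\circ B_t^{-1}$. ∎

### Proof of Theorem 1

For necessity, take $S=\{t_0\}\times\Sigma$. Condition (a) is immediate. For (b), fix $t_1>t_0$ in $\mathcal T$. By (F2), there is a compact $K'\supset K$ such that $[t_0,t_1]\times(C\setminus K')$ misses $J(K)$. Each of its coordinate segments is connected and meets $C$, so it lies in $D(C)$. Thus $\operatorname{vol}D(C)\ge(t_1-t_0)\mu(C\setminus K')=\infty$.

For sufficiency, call a tail *heavy* if its $\mu$-mass is infinite, and *light* otherwise. We construct slices that sweep through large regions over the heavy tails and crowd together over the light ones.

*Step 1: the heavy tails.* In case (a) there are none, and we omit this step. Otherwise, list them in a sequence in which each occurs infinitely often.

At stage $j$, choose $l_j>l_{j-1}$ so large that $K_{l_j}$ contains the sets $P_1,\dots,P_{j-1}$ defined below, and so that the $j$th listed tail contains a heavy component $C_j$ of $S\setminus K_{l_j}$. By (5), there is a connected open set $O_j$ with compact closure in $D(C_j)$ and $\operatorname{vol}O_j>2j$. Choose:

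- the compact causally convex set $B_j=J^+(\overline{O_j})\cap J^-(\overline{O_j})$;
- an open neighbourhood $N_j$ of $B_j$ with compact closure in $D(C_j)$;
- an open neighbourhood $P_j\subset S$ of $J(\overline{N_j})\cap S$ with compact closure in $C_j$.

The $P_j$ are disjoint and locally finite. Every inextendible causal curve meets $S$ exactly once, so no causal curve meets two different $\overline{N_j}$. Moreover, for compact $K$, the set $J(K)$ meets only finitely many $\overline{N_j}$. In particular, $X=\bigcup_jJ(\overline{N_j})$ is closed.

Take a smooth $0\le\psi_j\le1$, positive exactly on $O_j$, whose space-time integral exceeds $2j$. The function $u_j(\tau)=\int_S\psi_j\rho_\tau$ is positive on the interval $\tau(O_j)$. Choose a compact subinterval on which its integral is $2j$. There is a smooth $\varphi_j$ with $\varphi_j'>0$ that maps this subinterval onto $[-j,j]$ and satisfies $\varphi_j'=u_j$ there. Set
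$$
v=\varphi_j(\tau)\quad\text{near }B_j.\tag{7}
$$

*Step 2: the light tails.* The closed set $H=S\setminus\bigcup_jP_j$ misses $X$. Choose a smooth $\eta:S\to(0,1)$ such that:

1. $d\tau-s\,d\eta$ is positive on future causal vectors whenever $|\tau|\le1$ and $|s|\le2$;
2. $(\tau,x)\notin X$ whenever $x\in H$ and $|\tau|\le\eta(x)$;
3. on $K_{l+1}\setminus K_l$ we have $\eta\le1/(l+1)$, and
$$
\int_{K_{l+1}\setminus K_l}\eta^2\sup_{|\tau|\le1,\ i\le l}|\partial_\tau^i\rho_\tau|\le2^{-l}.\tag{8}
$$

These conditions only require $\eta$ and $d\eta$ to be small enough on each member of a locally finite compact cover. A partition of unity with sufficiently small positive coefficients satisfies them. Put
$$
Z_0=\{|\tau|\le\eta\}\setminus\bigcup_j\bigl(I^+(N_j)\cup I^-(N_j)\bigr),\qquad v=\tau/\eta^2\quad\text{near }Z_0.\tag{9}
$$
By condition 1, future causal curves cross the graphs $\tau=\pm\eta$ only upwards. Thus $Z_0$ is closed and causally convex. The same condition makes $v$ temporal near $Z_0$, since $dv=\eta^{-2}[d\tau-2(\tau/\eta)d\eta]$.

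*Step 3: the slices.* No causal curve joins different members of $Z_0,B_1,B_2,\dots$. By Step 1 and (F2), their union $Z$ satisfies the hypotheses of Lemma 2. Let $f$ be the resulting extension of (7) and (9). Then $(f,\pi):M\to\mathbb R\times S$ is a diffeomorphism. Write the volume element as $ds\,\nu_s$, where $s=f$.

For $|s|\le j$, the slice $f=s$ contains the part of $O_j$ at time $\tau_s=\varphi_j^{-1}(s)$. Consequently
$$
\nu_s(P_j)\ge u_j(\tau_s)/\varphi_j'(\tau_s)=1.
$$
A heavy tail contains infinitely many $P_j$, so its $\nu_s$-mass is infinite for every $s$.

A light tail $C$ meets only finitely many $C_j$, so $C\setminus H$ is relatively compact. Let $s$ range over a bounded interval. For all $x\in C$ outside a compact set, the point $(s\eta(x)^2,x)$ then lies in $Z_0$. At these $x$,
$$
\nu_s=\eta^2\rho_{s\eta^2}.
$$
By (8), every $s$-derivative of this density has an integrable bound. Hence $\nu_s(C)$ is finite and smooth in $s$.

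*Step 4: the coordinates.* In case (a), $\{f=0\}=S$, and we define
$$
t=t_0+\frac1{\mu(\Sigma)}\int_0^f\nu_s(S)\,ds .
$$
Condition (a) says that its range is $\mathcal T$. In case (b), compose $f$ with any increasing diffeomorphism $\mathbb R\to\mathcal T$.

In both cases the volume element is $dt\,\alpha_t$, and the families $\alpha_t$ and $\beta_t=\mu$ satisfy Lemma 3. The map $(t,x)\mapsto(t,\Phi_t(x))$ is the required realization. ∎

## 4 Comoving observers

We now ask for the coordinate lines to be timelike.

**Theorem 2.** *Let $S$ be a spacelike Cauchy surface of $M$, and let $\mu$ be any positive density on $S$. The following are equivalent.*

*(i) There is a diffeomorphism $[0,\infty)\times S\to J^+(S)$, equal to the identity on $S$, for which $\partial_t$ is timelike and the volume element is $dt\,\mu$.*

*(ii) $\operatorname{vol}I^+(p)=\infty$ for every $p\in M$.*

*Moreover, $M$ has a threaded realization on $(\mathbb R\times S,dt\,\mu)$ if and only if $I^+(p)$ and $I^-(p)$ have infinite volume for every $p$.*

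Condition (ii) is future volume completeness [9, Theorem 2.1]. Its necessity is simple. The open set $I^+(p)$ contains a small coordinate box. Since the coordinate lines are timelike, it contains a tube
$$
(t_1,\infty)\times O,\tag{10}
$$
with $O$ open and nonempty, and this tube has infinite volume.

For sufficiency, the difficulty is that every line must last for infinite coordinate time, with no exceptional set. Assume (ii).

A *motion* on $[a,b]$ is a smooth family of diffeomorphisms $\Psi_\tau$ of $S$ whose curves $\tau\mapsto(\tau,\Psi_\tau(x))$ are timelike. We require it to be the identity near $\tau=a$ and outside a compact subset of $S$, and to be constant near $\tau=b$. Its *weight* is the density
$$
w=\int_a^b\Psi_\tau^*\rho_\tau\,d\tau.\tag{11}
$$
Thus $w(O)$ is the volume swept out by $O$, and $w/\mu$ is the coordinate time elapsed along each line. Following a motion by another one of weight $w'$ gives the weight $w+\Psi_b^*w'$.

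**Lemma 4.** *Given $a$, a number $A$, and finitely many nonempty open sets $O_k\subset S$, there is a motion starting at $a$ with $w(O_k)>A$ for every $k$.*

*Proof.* We can treat the sets in succession, so consider one set $O$. Take $p\in\{a\}\times O$. By (F2), for small $\epsilon>0$, every past causal curve starting in $J^+(p)\cap\{\tau=a+\epsilon\}$ reaches $\tau=a$ inside $\{a\}\times O$.

By (ii), (F2) and (F3), there is a compact set $Y\subset\mathcal U_p\cap\{\tau>a+\epsilon\}$ of volume greater than $A$. Consider the radial geodesics from $p$ to $Y$. Their parts in $\tau\ge a+\epsilon$ form a compact set $Y'\subset\mathcal U_p$.

Let $W$ be the radial geodesic direction on $\mathcal U_p$, normalized by $d\tau(W)=1$. Take a cutoff $\zeta$ with compact support in $\mathcal U_p$ and equal to 1 on $Y'$. The field $(1-\zeta)\partial_\tau+\zeta W$ is timelike, and its flow defines a motion. A flow line through $Y$, traced backwards, follows a radial geodesic down to $\tau=a+\epsilon$ and then ends in $\{a\}\times O$. The tube over $O$ therefore contains $Y$. ∎

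The next lemma turns this integral bound into a pointwise one.

**Lemma 5.** *Given $a$, a positive density $\mu$, and a compact subset $Q$ of a coordinate chart of $S$, there is a motion on some $[a,b]$, $b\ge a+1$, with $w\ge\mu$ on $Q$.*

*Proof.* Fix a compact neighbourhood $Q'$ of $Q$ in the chart. A *shift of size $r$* is a diffeomorphism
$$
x\mapsto x+\xi(x)e_i,\qquad \operatorname{supp}\xi\subset Q',\quad|\xi|\le r,\quad1+\partial_i\xi>0,
$$
where $e_i$ is a coordinate unit vector. The maps $x+\lambda\xi(x)e_i$, $0\le\lambda\le1$, are also diffeomorphisms. When $\lambda$ depends on $\tau$, they move points with coordinate speed at most $r|d\lambda/d\tau|$.

Divide $[a,a+1]$ into $4m$ equal intervals. For sufficiently small $r$, every shift of size $r$ can be performed or undone along timelike curves in any one of these intervals. This holds regardless of the derivatives of $\xi$.

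Let $\zeta$ be a cutoff supported in $Q'$ and equal to 1 near $Q$. Decrease $r$ so that $r|\nabla\zeta|<1$, and so that all cubes of the grid $r\mathbb Z^m$ meeting $Q$ lie in $Q'$.

*The walls of the grid.* For any $A>0$ there is a smooth $r$-periodic function $k$ with $k(0)=0$, $k'(0)=A$ and $k'\ge-\frac12$. It satisfies $|k|\le r/2$. Hence $\xi=\zeta\,k(x^i)$ defines a shift of size $r$, with Jacobian $1+A$ on $Q\cap\{x^i\in r\mathbb Z\}$.

Perform this shift in one interval, hold it during the next, and undo it in a third. The holding interval contributes at least
$$
\frac{1+A}{4m}\min_{[a,a+1]\times Q'}\rho
$$
to the weight at those points. For large $A$ this exceeds $\mu$. Repeat for $i=1,\dots,m$. At time $a+\frac34$ the motion has returned to the identity, and its weight exceeds $\mu$ on an open set $U$ containing all points of $Q$ on the walls.

*The interiors of the cubes.* Let $O_k$ be the open grid cubes meeting $Q$. By Lemma 4, there is a motion on $[a+1,b]$ whose weight satisfies $w'(O_k)>\mu(O_k)$ for all $k$. Choose closed cubes $Y_k\subset O_k$ containing the compact sets $(Q\setminus U)\cap O_k$, and so large that $w'(Y_k)\ge\mu(Y_k)$.

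Matching successive conditional distribution functions gives Knothe's triangular diffeomorphism $T_k:Y_k\to Y_k$ [15]. It satisfies
$$
T_k^*w'=\frac{w'(Y_k)}{\mu(Y_k)}\,\mu\ge\mu.\tag{12}
$$
Its $i$th component depends only on $x^1,\dots,x^i$ and has positive derivative in $x^i$. Thus $T_k$ is a composition of $m$ maps of $Y_k$, each changing one coordinate.

Each factor extends to a shift supported in $O_k$. To see this, extend its increasing function of $x^i$ so that it is the identity near both ends of the edge. Then interpolate linearly with the identity, using a cutoff in the other variables. The shift has size $r$ because it preserves $O_k$.

Perform these shifts, in all cubes simultaneously, during the remaining $m$ intervals. Then follow the motion of weight $w'$. The total weight is at least $\mu$ on $U$ by the first part, and on each $Y_k$ by (12). These sets cover $Q$. ∎

To finish the proof of Theorem 2, choose compact sets $Q_j$, each in a chart, such that every point of $S$ belongs to infinitely many of them. Start at $a_1=0$. Having constructed $\Psi$ on $[0,a_j]$, continue it by Lemma 5, applied to $\Psi_{a_j}(Q_j)$ and the density $(\Psi_{a_j})_*\mu$. The set $\Psi_{a_j}(Q_j)$ lies in the transported chart, and $a_j\to\infty$. Define
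$$
t(\tau,x)=\frac1{\mu(x)}\int_0^\tau(\Psi_{\tau'}^*\rho_{\tau'})(x)\,d\tau'.
$$
This function is smooth, has $\partial_\tau t>0$, and gains at least 1 at stage $j$ for $x\in Q_j$. It therefore tends to infinity for every $x$. The pair $(t,x)$ gives the coordinates in (i).

For the last assertion, repeat the construction towards the past. The two halves join smoothly because $\Psi_\tau$ is the identity near $\tau=0$. Necessity follows from (10) and its time reverse. ∎

Equivalently, *a globally hyperbolic space-time has a complete, divergence-free timelike vector field if and only if it is future and past volume complete.* Indeed, the flow of such a field, started on $S$, is a threaded realization on $\mathbb R\times S$.

## 5 Cosmology

By Section 2, the two theorems describe the corresponding global solutions of the WTDiff gravity. First, we may always choose $\mu$ of finite mass and then choose $\mathcal T$ to satisfy (a).

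**Corollary 1.** *Every globally hyperbolic solution of (3), with any spatial topology, is a global WTDiff solution of the form (4), with Cauchy slices, on some background.*

The Cartesian background is more selective.

**Corollary 2.** *Suppose that $M$ has a spacelike Cauchy surface diffeomorphic to $\mathbb R^{n-1}$. It has global coordinates $(t,x)$ covering $\mathbb R^n$, with $\det g=-1$ and $t$ Cauchy temporal, if and only if*
$$
\operatorname{vol}\bigl(M\setminus J(K)\bigr)=\infty\quad\text{for every compact }K\subset M.\tag{13}
$$

*Proof.* The complement of a compact subset of $\mathbb R^{n-1}$ has exactly one component $C$ of infinite Lebesgue measure. The set $S\setminus C$ is compact, and $D(C)=M\setminus J(S\setminus C)$. Hence (13) implies (5). Conversely, $J(K)\subset J(J(K)\cap S)$ for every compact $K\subset M$, so (5) implies (13). ∎

Condition (13) is stronger than infinite total volume. Consider the static patch of four-dimensional de Sitter space,
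$$
ds^2=-(1-r^2)dT^2+\frac{dr^2}{1-r^2}+r^2d\Omega^2,\qquad 0\le r<1.
$$
It has infinite volume and is diffeomorphic to $\mathbb R^4$, so [6] gives it global Cartesian coordinates with $\det g=-1$. However, the causal complement of the event $T=r=0$ has volume
$$
8\pi\int_0^1r^2\operatorname{artanh}r\,dr<\infty .
$$
None of those coordinate systems has a Cauchy temporal coordinate $t$.

For the FLRW models the realizations are explicit. With $dt=a^{n-1}dT$,
$$
-dT^2+a^2\gamma=-a^{-2(n-1)}dt^2+a^2\gamma
$$
is both sliced and threaded, with $\mu=\sqrt\gamma\,d^mx$, for every spatial curvature. In the hyperbolic case, let $\chi$ be the radial distance. The smooth change of radius
$$
r^m=m\int_0^\chi\sinh^{m-1}u\,du
$$
turns $\mu$ into Lebesgue measure on all of $\mathbb R^m$. This is a global form of the coordinates in [3]. The spherical case is realized on $\mathcal T\times S^m$. Multiplying the metric by the Weyl factor $a^{2(n-1)}$ sets its lapse to one. Thus neither flatness nor a nontrivial lapse, as asserted in [1], is required by the theory.

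Black holes, on the other hand, can prevent the line element of [1] from having any global analogue.

**Corollary 3.** *Suppose that $S$ is compact and $\operatorname{vol}I^+(S)=\infty$, while $\operatorname{vol}I^+(p)<\infty$ for some $p$. Then $M$ has sliced realizations but no threaded realization on any background. In particular, (4) cannot hold globally with $N^i=0$.*

*Proof.* Sliced realizations exist by Corollary 1. In a threaded realization, the coordinate lines are inextendible timelike curves and cross $S$ exactly once. Hence $\Sigma$ is compact and $t$ is bounded on $S$. Infinite future volume then forces $t_+=\infty$, and (10) contradicts $\operatorname{vol}I^+(p)<\infty$. ∎

An example is the four-dimensional subextremal Schwarzschild-de Sitter solution, identified periodically so that $S=S^1\times S^2$. Its expanding region has infinite volume. Inside its black hole, both the radius and the Killing coordinate are bounded on $I^+(p)$, so that set has finite volume.

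Finally, the two theorems cannot simply be merged.

**Proposition.** *There is a globally hyperbolic metric with compact Cauchy surfaces that has a sliced realization and a threaded realization on the same background $\mathbb R\times S^m$, but no realization with both properties.*

*Proof.* In the Einstein cylinder $\mathbb R\times S^m$, take
$$
M=\{\tau<\operatorname{dist}(x,x_0)\}=I^-(z),\qquad z=(\pi,-x_0).
$$
The surface $\tau=-1$ is a compact Cauchy surface. Choose a conformal factor equal to 1 for $\tau\le-1$, and so large near $z$ that every neighbourhood of $z$ meets $M$ in infinite volume. All futures and pasts now have infinite volume, so both theorems apply.

Let $y=(0,-x_0)$ and $q_k=(-1/k,x_0)$ for $k\ge2$. The sets $X_k=J^+(y)\setminus I^+(q_k)$ are compact in $M$ and lie in $\tau\ge0$. Choose disjoint small balls $B_k\subset I^-(q_k)\cap\{-1<\tau<0\}$ converging to the point $(0,x_0)\notin M$. Increase the conformal factor on them until
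$$
\operatorname{vol}B_k\ge k(1+\operatorname{vol}X_k).\tag{14}
$$

Suppose that a realization has both properties. Its $\Sigma$ is compact. With $t_1$ the minimum of $t$ on $\tau=-1$, we have $t_1<t<t(q_k)$ on $B_k$. Therefore
$$
\operatorname{vol}B_k\le\mu(\Sigma)\,[t(q_k)-t_1].
$$
The set $I^+(y)$ contains a tube $(t_2,t_+)\times O$. The part of this tube with $t\le t(q_k)$ lies in $X_k$, so
$$
\operatorname{vol}X_k\ge\mu(O)\,[t(q_k)-t_2].
$$
These two inequalities contradict (14) for large $k$. ∎

## 6 Discussions

We have characterized the globally hyperbolic solutions of the WTDiff gravity that have a cosmic time, on every background of the form (1). We have also characterized those with eternal comoving observers. Both criteria involve only light cones and volumes. The proofs use no field equations, so they apply equally to unimodular gravity and to other matter contents.

Two questions remain open. Theorem 2 treats infinite time intervals. It covers the future of any Cauchy surface in a future volume complete big-bang universe, but does not give threaded coordinates that end uniformly at the initial singularity. Also, we have no criterion for a single realization to be both sliced and threaded. The Proposition shows that such a criterion must be stronger than the conjunction of ours for general metrics. Its example is not claimed to solve (3), so the field equations may simplify that problem.

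## References

[1] I. Oda, *Cosmology in Weyl transverse gravity*, arXiv:1609.00407.

[2] R. Carballo-Rubio, L. J. Garay and G. García-Moreno, *Unimodular gravity vs general relativity: a status report*, arXiv:2207.08499.

[3] A. L. Maroto, *TDiff invariant field theories for cosmology*, arXiv:2301.05713, Section VII and references therein.

[4] J. E. Herrera and Y. Bonder, *Unimodular gravity as an initial value problem*, arXiv:2402.00141.

[5] J. Moser, Trans. Amer. Math. Soc. **120** (1965) 286.

[6] R. E. Greene and K. Shiohama, Trans. Amer. Math. Soc. **255** (1979) 403.

[7] A. N. Bernal and M. Sánchez, Commun. Math. Phys. **257** (2005) 43; Lett. Math. Phys. **77** (2006) 183.

[8] W. G. Unruh, Phys. Rev. D **40** (1989) 1048; M. Henneaux and C. Teitelboim, Phys. Lett. B **222** (1989) 195.

[9] L. García-Heveling, *Volume singularities in general relativity*, arXiv:2305.16995.

[10] J. K. Beem, P. E. Ehrlich and K. L. Easley, *Global Lorentzian Geometry*, 2nd ed., Marcel Dekker, 1996; S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time*, Cambridge University Press, 1973.

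[11] V. Moretti, *Aspects of noncommutative Lorentzian geometry for globally hyperbolic spacetimes*, arXiv:gr-qc/0203095.

[12] O. Müller, *A note on invariant temporal functions*, arXiv:1502.02716.

[13] P. Bernard and S. Suhr, *Cauchy and uniform temporal functions of globally hyperbolic cone fields*, arXiv:1905.06006.

[14] Á. Pelayo and X. Tang, *Moser stability for volume forms on noncompact fiber bundles*, arXiv:1607.03800.

[15] H. Knothe, Michigan Math. J. **4** (1957) 39.
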